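# Scalar modes of the Kerr-AdS₅ geometry at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scalar quasi-normal modes (QNMs) that continue the normal modes of AdS₅ in the presence of a Kerr-AdS₅ black hole of small mass. For all quantum numbers we obtain the frequency shift and the decay or growth rate in closed form. The error bounds are proved, and they are uniform in both rotation parameters, down to zero temperature and across the superradiant threshold. For the fundamental mode we also compute the terms of order $r_+^4\log r_+$ and $r_+^4$, which join the cold and hot regimes. Finally, with no smallness assumption, we show that the axisymmetric sector is mode stable on every Kerr-AdS₅ black hole if and only if the conformal dimension satisfies $\Delta\ge3$.

**Keywords:** Black Holes, Quasi-normal Modes, Gauge/Gravity Correspondence.

## 1 Introduction

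A rotating thermal state of a four-dimensional holographic CFT is described by the Kerr-AdS₅ black hole [3]. The QNMs of a bulk scalar tell us whether a perturbation of this state by an operator of dimension $\Delta$ relaxes or grows by superradiance [4], and how fast.

Barragán Amado, Carneiro da Cunha and Pallante studied small black holes with Painlevé tau functions, first at generic temperature [2] and then at low temperature [1]. Put $\epsilon=(r_+^2-r_-^2)/2r_+^2$ and $\alpha_+^2=(a_1^2+a_2^2)/2r_+^2$. For $\epsilon\ll r_+\ll1$ they found the fundamental frequency

$$\omega=\Delta-\Delta(\Delta-1)\Big[(1+\alpha_+^2-\epsilon)r_+^2+i\big(2(1+\alpha_+^2)-(3+\alpha_+^2)\epsilon\big)r_+^3\Big]+O(r_+^4\log r_+).\tag{1.1}$$

This mode is therefore stable. They also found numerically that some higher modes grow. We improve on these results in three ways.

First, we treat all quantum numbers. Theorem 1 gives the shift and the width of each mode for every black hole of small mass, extremal or not. The error in the width is relative, so the formula remains accurate where the width changes sign.

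Second, we carry (1.1) one order further and remove the restriction on the temperature (Theorem 2).

Third, we decide how far the stability statement extends to black holes that are not small (Theorem 3). For $\Delta\ge3$ the axisymmetric sector is always stable. For each $1<\Delta<3$ it is unstable on some black holes, including ones with arbitrarily small $r_+$.

Several earlier works come close. Matched asymptotic expansions [5] were applied to massless fields in five dimensions in [6], where only even multipoles were found to grow. Growth for both parities was obtained in [7] for a single rotation parameter. The Heun connection formulas [8, 9] led to small-mass expansions for static black holes [10, 11], and to resummed expansions of Kerr-AdS₅ correlators and greybody factors [12]. Related backgrounds are treated in [13], and numerical surveys are given in [14]. The combination of Gamma functions in our width is familiar from the greybody factors of Cvetič and Larsen [15]. Rigorous results exist for large angular momentum [16] and for small de Sitter black holes [17]. We know of no earlier small-mass formula for Kerr-AdS₅ with a proved remainder, or with uniform validity up to extremality.

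For equal rotation parameters, the extremal stability criterion in Theorem 3 is due to Dias, Monteiro, Reall and Santos [18] and to Durkee and Reall [19]. What we add is the unequal case and the sharp threshold for the whole family.

Sec. 2 fixes the notation. Sec. 3 derives a connection formula that is uniform in the temperature and uses it to prove the first two theorems. Sec. 4 treats arbitrary masses, and Sec. 5 discusses the scope of the results. Appendix A proves a normal form lemma, and Appendix B evaluates some integrals.

## 2 The Kerr-AdS₅ black hole

We use the metric of [3] in the conventions of [1], with unit AdS radius, mass parameter $M$ and rotation parameters $0\le a_1,a_2<1$. Write

$$\Xi_i=1-a_i^2,\qquad a^2=a_1^2+a_2^2,\qquad y=a_1^2\cos^2\theta+a_2^2\sin^2\theta,\qquad \Delta_\theta=1-y .$$

With $x=r^2$, the horizons are roots of

$$P(x)=(x+a_1^2)(x+a_2^2)(x+1)-2Mx=(x-r_+^2)(x-r_-^2)(x+\varrho^2),\tag{2.1}$$

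where $0\le r_-\le r_+$ and $r_+>0$. Set $\varrho^2=1+\delta$ and $d_\pm=\varrho^2+r_\pm^2$. Comparing coefficients, and evaluating (2.1) at $x=-\varrho^2$, gives

$$\delta=a^2+r_+^2+r_-^2,\qquad a_1a_2=\varrho\, r_+r_-,\qquad 2M(1+\delta)=\delta(\Xi_1+\delta)(\Xi_2+\delta).\tag{2.2}$$

The temperature, and the angular velocities in the frame at rest at infinity, are

$$2\pi T=\frac{r_+(r_+^2-r_-^2)\,d_+}{(r_+^2+a_1^2)(r_+^2+a_2^2)},\qquad \Omega_i=\frac{a_i(1+r_+^2)}{r_+^2+a_i^2}.\tag{2.3}$$

Since $\Xi_i+\delta\ge1$, small $M$ forces small $\delta$. Then $a_i$ and $r_\pm$ are $O(M^{1/2})$, and

$$\delta=2M(1+a^2-2M)+O(M^3),\qquad (a_1\pm a_2)^2+(r_+\mp r_-)^2=2M+O(M^2).\tag{2.4}$$

Throughout, $\eta>0$ is arbitrarily small and may change from line to line. Constants may depend on $\eta$, $\Delta$ and the quantum numbers, but not on the black hole.

## 3 Scalar perturbations

Let $\mu^2=\Delta(\Delta-4)$ with $\Delta>1$. A mode is a solution $e^{-i\omega\bar t+im_1\bar\phi_1+im_2\bar\phi_2}R(r)S(\theta)$ of the Klein–Gordon equation, written in the frame at rest. Our $\omega$ is thus the quantity called $\varsigma$ in [1]. Define

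$$\beta=m_1a_1+m_2a_2,\qquad \tilde\beta=m_1a_2+m_2a_1,\qquad K(x)=\omega(x+a_1^2)(x+a_2^2)-(1+x)(\beta x+a_1a_2\tilde\beta).$$

The separated equations, (2.7) and (2.15) of [2] with a shifted separation constant, are

$$\mathsf HS+\Big[\frac{\Xi_1m_1^2}{\sin^2\theta}+\frac{\Xi_2m_2^2}{\cos^2\theta}+\mu^2y-\frac{\Xi_1\Xi_2\,\omega^2}{\Delta_\theta}\Big]S=CS,\qquad \mathsf H=-\frac1{\sin2\theta}\,\partial_\theta\,\sin2\theta\,\Delta_\theta\,\partial_\theta ,\tag{3.1}$$

$$4\partial_x(P\partial_xR)=\Big[C+\mu^2x+(\omega-\beta)^2+\frac{(a_1a_2\omega-\tilde\beta)^2}{x}-\frac{K^2}{xP}\Big]R.\tag{3.2}$$

In the variable $y$ we have $\mathsf H=-4\partial_y(1-y)(a_1^2-y)(y-a_2^2)\partial_y$. Differentiation gives an identity that we shall use twice:

$$\mathsf H\,\Delta_\theta^{-s/2}=\Big[s(s-2)a^2-s^2-s(s-4)y+\frac{s^2\,\Xi_1\Xi_2}{\Delta_\theta}\Big]\Delta_\theta^{-s/2}.\tag{3.3}$$

The sum of the last three terms in (3.2) vanishes at infinity and has poles only at the roots of $P$. Expand it in partial fractions and put

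$$z=\frac{x-r_+^2}{x+\varrho^2},\qquad t=\frac{r_+^2-r_-^2}{d_-},\qquad p=z(z+t),\qquad R=(1-z)^{\Delta/2}f .$$

The exterior becomes $0<z<1$, and the radial equation becomes

$$4\big(p(1-z)^{\Delta-1}f'\big)'=(1-z)^{\Delta-2}\Big[q+(\Delta^2-\theta_0^2)z-(1-z)\frac{k^2+gz}{p}\Big]f .\tag{3.4}$$

With $\kappa_\pm=K(r_\pm^2)/(r_\pm d_\pm)$ and $N_\pm=(\kappa_+\pm\kappa_-)/(r_+\pm r_-)$, its parameters are

$$\theta_0=\frac{K(-\varrho^2)}{\varrho\, d_+d_-},\qquad q=\theta_0^2+2\Delta t+\frac{C+\mu^2r_+^2}{d_-},\qquad k=\frac{\kappa_+}{d_-},\qquad g=\frac{N_+N_-}{d_-}.\tag{3.5}$$

We also need

$$w_\pm=\frac{N_\pm}{2(r_+\mp r_-)},\qquad w_++w_-=\frac kt=\frac{\omega-m_1\Omega_1-m_2\Omega_2}{2\pi T},\qquad 4w_+w_-=\frac gt.\tag{3.6}$$

A QNM is a solution of (3.4) that is analytic at $z=1$ and ingoing at $z=0$. For $t>0$, the ingoing solution is the Frobenius solution with exponent $-ik/2t$, divided by $\Gamma(1-ik/t)$ to remove its poles. For $t=0$, it is the solution asymptotic to $e^{ik/2z}z^{-iw_-}$. This decays when $\operatorname{Im}k>0$ and is continued analytically to $|\arg(-ik)|<\pi$.

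### 3.1 The small-mass limit

Fix $m_1,m_2$ and $\ell\in|m_1|+|m_2|+2\mathbb N$, and write $L=\ell+1$ and $\lambda=\ell(\ell+2)$. Let $\omega$ range over a compact subset $\mathcal K$ of $\operatorname{Re}\omega>0$.

At $a_i=0$, the number $\lambda-\omega^2$ is a simple eigenvalue of (3.1). Its continuation is therefore analytic in $(a_1^2,a_2^2,\omega)$, and real for real $\omega$. Its expansion [1, 2] is

$$C=\lambda-\omega^2+\frac{a^2}2(\omega^2+\mu^2-\lambda)+(a_1^2-a_2^2)(m_1^2-m_2^2)\frac{\omega^2-(\Delta-2)^2-\lambda}{2\lambda}+O(M^2).\tag{3.7}$$

The term containing $1/\lambda$ is absent for $\ell=0$.

By (2.2),

$$d_\pm\kappa_\pm=(\omega-\beta)r_\pm^3+(\omega a^2-\beta-a_1a_2\tilde\beta)\,r_\pm+\varrho\,(a_1a_2\omega-\tilde\beta)\,r_\mp .$$

Thus $\kappa_\pm$ are analytic functions of $(r_+,r_-,a_1,a_2)$. They are odd in $(r_+,r_-)$ and are exchanged by $r_+\leftrightarrow r_-$. Hence $N_\pm$ are analytic too, and expansion gives

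$$\begin{gathered}N_\pm=2M\omega-(m_1\pm m_2)(a_1\pm a_2)+O(M^{3/2}),\qquad \theta_0=\omega(1-3M)-2M\beta+O(M^2),\\ g=(m_1^2-m_2^2)(a_1^2-a_2^2)-4M\omega\beta+O(M^2).\end{gathered}\tag{3.8}$$

When $m_1=m_2=0$, the error in $N_\pm$ is $O(M^2)$ by parity. In all cases $q=\lambda+O(M)$.

The $w_\pm$ are unbounded, but for small $M$ they satisfy

$$|\operatorname{Im}w_\pm|\le\tfrac12+c_0|\operatorname{Re}w_\pm|\tag{3.9}$$

with a fixed $c_0$. If $m_1\pm m_2=0$, this holds because $N_\pm=2M(\omega+O(M^{1/2}))$. Otherwise $\operatorname{Im}N_\pm=O(M)$, while (2.4) gives $|\operatorname{Re}N_\pm|+2(r_+\mp r_-)\gtrsim M^{1/2}$. At $t=0$, the condition on $w_+$ is read as $k\ne0$ and $|\operatorname{Im}k|\le c_0|\operatorname{Re}k|$.

The same two cases show that

$$\tau:=t(1+|w_+|)(1+|w_-|)=\frac1{4d_-}\prod_\pm\big(2(r_+\mp r_-)+|N_\pm|\big)\quad\text{obeys}\quad M^2\lesssim\tau\lesssim M .\tag{3.10}$$

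Note that $t$, $|k|$ and $|g|/4$ are at most $\tau$.

#### 3.1.1 A connection formula uniform in the temperature

For the moment, regard the parameters of (3.4) as independent. We require only (3.9), small $\tau$ and bounded $\theta_0$. We compare (3.4) with the hypergeometric equation

$$4(pv')'=\Big[\sigma^2-1-\frac{k^2+gz}{p}\Big]v .\tag{3.11}$$

The relevant value of the monodromy parameter $\sigma$ is close to the integer $L$. The usual expansions have poles there, and these were resummed at leading order in [1, 2]. We avoid the poles by working on the circle $\mathcal C=\{|\sigma-L|=\eta\}$. The following lemma is proved in Appendix A.

**Lemma.** *For $\sigma$ near $\mathcal C$ and small complex $e=(t,k,g)$, there are a number $q(\sigma)=\sigma^2-1+O(e)$ and functions $A,B$, holomorphic in $|z|<3/4$ with $A(0)=1$, with the following property. If $v$ solves (3.11), then $(1-z)^{(1-\Delta)/2}(Av+Bpv')$ solves (3.4) with $q=q(\sigma)$. All three depend holomorphically on $(\sigma,\theta_0,e)$.*

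For $t>0$, normalize the ingoing solution of (3.11) as

$$v(z;\sigma)=\mathsf n\Big(\frac zt\Big)^{-\frac{ik}{2t}}\Big(1+\frac zt\Big)^{\frac{i(w_+-w_-)}2}{}_2F_1\Big(\tfrac{1+\sigma}2-iw_-,\tfrac{1-\sigma}2-iw_-;1-\tfrac{ik}t;-\frac zt\Big),$$

$$\mathsf n=\frac{t^{\ell/2}\prod_\pm\Gamma(1+\frac\ell2-iw_\pm)}{\ell!\,\Gamma(1-ik/t)} .\tag{3.12}$$

It is entire in $\sigma$. Gauss' connection formula reads

$$v=b(\sigma)v_\sigma+b(-\sigma)v_{-\sigma},\qquad b(\sigma)=t^{\frac{L-\sigma}2}\frac{\Gamma(\sigma)}{\Gamma(L)}\prod_\pm\frac{\Gamma(\frac{1+L}2-iw_\pm)}{\Gamma(\frac{1+\sigma}2-iw_\pm)},\tag{3.13}$$

where $v_{\pm\sigma}$ are the Frobenius solutions at infinity. The ratio $v_{\pm\sigma}/z^{(\pm\sigma-1)/2}$ is holomorphic in $e/z$ near zero.

Condition (3.9) keeps the numerators in (3.13) away from their poles and allows the use of Stirling's formula. So there is a constant $c_1$ such that, for $\sigma\in\mathcal C$ and $z\ge c_1\tau$,

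$$|b(\pm\sigma)|\lesssim\tau^{(L\mp\operatorname{Re}\sigma)/2},\qquad v_{\pm\sigma}=z^{(\pm\sigma-1)/2}\big(1+O(\tau/z)\big).\tag{3.14}$$

Let $f_{\rm in}(z;q)$ be the ingoing solution of (3.4) with the same leading coefficient $\mathsf n$. It is entire in $q$. Since $pv'/v\to-ik/2$ at the horizon, the Lemma identifies $f_{\rm in}(z;q(\sigma))$ up to the factor $1-\frac i2kB(0)$.

Let $\sigma_0=\sqrt{1+q}$ satisfy $|\sigma_0-L|\le\eta/2$. Then the curve $q(\mathcal C)$ winds once around $q$, at a distance bounded below. Cauchy's formula gives the exact representation

$$f_{\rm in}(z;q)=(1-z)^{\frac{1-\Delta}2}\oint_{\mathcal C}\frac{d\sigma}{2\pi i}\,\frac{q'(\sigma)}{q(\sigma)-q}\,\frac{Av+Bpv'}{1-\frac i2kB(0)} .\tag{3.15}$$

At the poles of $\Gamma(1-ik/t)$ it holds by continuity.

For $t=0$ the same argument applies to the Whittaker function

$$v=\frac{(-ik)^{\ell/2}\,\Gamma(1+\frac\ell2-iw_-)}{\ell!}\,W_{iw_-,\sigma/2}(-ik/z).$$

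Its connection coefficients are the limits of (3.13) as $t\to0$ with $tw_+\to k$. Hence (3.15) is continuous at $t=0$. All the estimates below are uniform, so we may take $t>0$ for the rest of Secs. 3.1 and 3.2 and obtain the extremal case as a limit.

At $e=0$ and $q=\sigma^2-1$, equation (3.4) has the solution

$$F_\sigma=z^{\frac{\sigma-1}2}\,{}_2F_1\Big(\tfrac{\Delta+\sigma-1-\theta_0}2,\tfrac{\Delta+\sigma-1+\theta_0}2;1+\sigma;z\Big).$$

In (3.15), drop $v_{-\sigma}$ and set $e=0$ everywhere except in $b(\sigma)$. The error is bounded by (3.14). The integrand, including the prefactor, becomes $2\sigma\, b(\sigma)F_\sigma/(\sigma^2-\sigma_0^2)$, and its only pole inside $\mathcal C$ is $\sigma_0$. Therefore

$$f_{\rm in}=b(\sigma_0)F_{\sigma_0}+O\big(z^{\ell/2}(\tau/z)^{1-\eta}\big),\qquad c_1\tau\le z\le\tfrac12 .\tag{3.16}$$

The same estimate holds after applying $z\partial_z$.

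Let $f_\infty$ be the solution analytic at $z=1$ with $f_\infty(1)=1$. On $[\frac14,1]$ it is holomorphic in $(q,\theta_0,e)$. QNMs are the zeros of the constant

$$\mathcal W=p(1-z)^{\Delta-1}(f_{\rm in}'f_\infty-f_{\rm in}f_\infty').$$

Stirling's formula gives $|b(\sigma_0)|^{\pm1}\lesssim\tau^{-\eta}$. Using (3.16), and evaluating the $e=0$ Wronskian at $z\to1$, we obtain

$$\frac{\mathcal W}{b(\sigma_0)}=\frac{\Gamma(1+\sigma_0)\Gamma(\Delta-1)}{\Gamma\big(\frac{\Delta+\sigma_0-1-\theta_0}2\big)\Gamma\big(\frac{\Delta+\sigma_0-1+\theta_0}2\big)}+O(\tau^{1-\eta}).\tag{3.17}$$

#### 3.1.2 Quasi-normal modes

We return to the physical parameters. Then $\sigma_0=L+O(M)$, $\theta_0=\omega+O(M)$ and $b(\sigma_0)=1+O(M^{1-\eta})$. By (3.17) and Rouché's theorem, there is one simple QNM within $O(M^{1-\eta})$ of each

$$E=\Delta+\ell+2n,\qquad n=0,1,2,\dots,$$

and there are no others in $\mathcal K$.

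Fix $n$ and let $f_0=z^{\ell/2}{}_2F_1(-n,n+\ell+\Delta;\ell+2;z)$. Appendix B shows that

$$\begin{aligned}I_0&=\int_0^1(1-z)^{\Delta-2}f_0^2\,dz=\frac{\mathcal N}L,&\quad X&=\int_0^1z(1-z)^{\Delta-1}f_0'^2\,dz=\frac{E^2-\Delta^2-\lambda}8I_0,\\ I_1&=\int_0^1z(1-z)^{\Delta-2}f_0^2\,dz=\frac{\mathcal N}E,&\quad Y&=\int_0^1(1-z)^{\Delta-1}f_0^2\,\frac{dz}z=\frac{E^2-(\Delta-2)^2-\lambda}{2\lambda}I_0 .\end{aligned}\tag{3.18}$$

Here $\mathcal N=(L!)^2/[(n+1)_L(n+\Delta-1)_L]$, with $(\cdot)_L$ the rising factorial. The integral $Y$ is needed only for $\ell\ge1$.

*The imaginary part.* Choose $z_1\in(\frac14,\frac12)$ with $f_0(z_1)\ne0$, and let $G(\omega)=\mathcal W/(f_{\rm in}f_\infty)(z_1)$. On a fixed disc around $E$, the function $G$ is holomorphic and within $O(M^{1-\eta})$ of its $M=0$ value. Differentiate the $M=0$ equation in $\omega$ and use Green's identity. Together with Cauchy's estimate, this gives

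$$G'(\omega)=-\frac{EI_1}{2f_0(z_1)^2}+O(M^{1-\eta})\qquad\text{for }\ \omega-E=O(M^{1-\eta}).$$

For real $\omega$, equation (3.4) is real. Then $f_\infty$ is real and the flux $\operatorname{Im}\big(p(1-z)^{\Delta-1}\bar f_{\rm in}f_{\rm in}'\big)$ is constant. Evaluating it at the horizon gives exactly

$$\operatorname{Im}G=-\frac{\mathcal F}{|f_{\rm in}(z_1)|^2},\qquad \mathcal F=\frac k2|\mathsf n|^2=\frac{t^L\sinh(\pi k/t)}{2\pi\,(\ell!)^2}\prod_\pm\big|\Gamma(1+\tfrac\ell2+iw_\pm)\big|^2 .$$

At the QNM $\omega=\omega_R+i\omega_I$ we have

$$0=G(\omega_R)+i\omega_I\int_0^1G'(\omega_R+is\omega_I)\,ds .$$

The imaginary part of this equation is

$$\omega_I=-\frac{2\mathcal F(\omega_R)}{\mathcal N}\big(1+O(M^{1-\eta})\big).\tag{3.19}$$

No additive error appears, however small $\mathcal F$ is.

*The real part.* Let $f=f_{\rm in}$ at the QNM, and let $z_*$ be a fixed multiple of $M$ with $z_*\ge c_1\tau$. By (3.16), and since $f\propto f_\infty$, we have $f=f_0+O(M^{1-\eta}z^{\ell/2-1})$ on $[z_*,1]$. This also holds after applying $z\partial_z$. Green's identity for $f$ and $f_0$ is

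$$\begin{aligned}-4(1-z)^{\Delta-1}(pf'f_0-z^2f_0'f)\Big|_{z_*}={}&4t\int_{z_*}^1z(1-z)^{\Delta-1}f'f_0'\,dz\\&+\int_{z_*}^1(1-z)^{\Delta-2}\Big[q-\lambda-(\theta_0^2-E^2)z-(1-z)\frac{k^2+gz}p\Big]ff_0\,dz .\end{aligned}$$

For $\ell\ge1$ the left side is $O(M^{2-\eta})$. On the right, replace $f$ by $f_0$, replace $(k^2+gz)/p$ by $g/z$, and extend the integrals to $0$. Each step costs at most $M^{2-\eta}\int_{z_*}^1z^{\ell-2}dz$. Thus

$$(\theta_0^2-E^2)I_1=(q-\lambda)I_0+4tX-gY+O(M^{2-\eta}).\tag{3.20}$$

For $\ell=0$ we have $k=O(M^{3/2})$, $g=O(M^2)$ and $f_0'=O(1)$. The integral containing $k^2+gz$ is now negligible, but the boundary term is not.

To find it, note that at $z_*$ the quantities in (3.15) satisfy $A=1+O(M)$, $Bp=O(M^2)$ and $q(\sigma)-q=\sigma^2-1+O(M)$. Hence $pf'=pv'(z;1)+O(M^{2-\eta})$ there. The logarithmic case of Gauss' formula [22, (15.8.8)] gives, as $z\to\infty$,

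$$pv'(z;1)=-\frac{ik}2-\frac g4\Big[\log\frac zt-2\gamma_E-\psi(1-iw_+)-\psi(1-iw_-)\Big]+o(1).$$

Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. The bracket equals $\log(z/\tau)+O(1)$.

By (3.14) and Cauchy's formula, $v(z;1)=1+O((\tau/z)^{1-\eta})$ for $z\ge c_1\tau$. Integrating (3.11) from infinity down to $z_*$ then yields $pf'(z_*)=-ik/2+O(M^{2-\eta})$. So (3.20) holds for $\ell=0$ with $gY$ replaced by $2ik$. To this accuracy that term does not affect $\operatorname{Re}\omega$.

It remains to insert (3.5), (3.7), (3.8) and (3.18) into (3.20), with $d_-=1+2M+r_-^2+O(M^2)$. The terms in $m_1^2-m_2^2$ cancel. The terms in $a^2$ and $r_\pm^2$ combine into $\delta\simeq2M$. What is left is

$$2(\omega_R-E)-6ME-4M\beta=\frac ML\Big[\mu^2-3E^2-3\lambda-6E\beta+2E\beta\,\frac{E^2-(\Delta-2)^2}\lambda\Big]+O(M^{2-\eta}).$$

Together with (3.19), this proves our main result.

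**Theorem 1.** *Fix $\Delta>1$ and $(n,\ell,m_1,m_2)$. There is $M_0>0$ such that every Kerr-AdS₅ black hole with $M<M_0$ and $T\ge0$ has exactly one QNM with these angular numbers near $E=\Delta+\ell+2n$. It satisfies*

$$\operatorname{Re}\omega=E-\frac{\Delta(\Delta-1)+6n(\Delta+n-1)}{\ell+1}M+\Big[2-\frac{3E}{\ell+1}+\frac{E\big(E^2-(\Delta-2)^2\big)}{\ell(\ell+1)(\ell+2)}\Big](m_1a_1+m_2a_2)M+O(M^{2-\eta}),\tag{3.21}$$

*where the term in $m_1a_1+m_2a_2$ is absent for $\ell=0$, and*

$$\begin{aligned}\operatorname{Im}\omega={}&-\frac{(n+1)_{\ell+1}(n+\Delta-1)_{\ell+1}}{\pi\,[\ell!\,(\ell+1)!]^2}\,(r_+^2-r_-^2)^{\ell+1}\,\sinh\frac{\operatorname{Re}\omega-m_1\Omega_1-m_2\Omega_2}{2T}\\&\times\Big|\Gamma\big(1+\tfrac\ell2+iw_+\big)\,\Gamma\big(1+\tfrac\ell2+iw_-\big)\Big|^2\,\big(1+O(M^{1-\eta})\big).\end{aligned}\tag{3.22}$$

*Here $w_\pm$ are given by (3.6) at the frequency $\operatorname{Re}\omega$. At $T=0$ the right side of (3.22) is replaced by its limit (3.28). The errors are uniform in $a_1$ and $a_2$.*

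The term of order $M$ in (3.21) agrees with the heavy-light anomalous dimension known for static black holes [20].

### 3.2 Fundamental QNM

Let $n=\ell=0$. Since $|\Gamma(1+iw)|^2=\pi w/\sinh\pi w$, equation (3.22) becomes

$$\operatorname{Im}\omega=-\pi\Delta^2(\Delta-1)M^2\Big[\coth\frac{\pi\Delta M}{r_+-r_-}+\coth\frac{\pi\Delta M}{r_++r_-}\Big]\big(1+O(M^{1-\eta})\big).\tag{3.23}$$

To reach the next order in the real part, assume as in [1] that the ratios $a_i/r_+$ are bounded. Then $|k|\asymp M^{3/2}$.

We expand around an exact solution. Put $h=(\theta_0-\Delta)/2$ and

$$f_e=\Big(\frac z{z+t}\Big)^{-ik/2t}(z+t)^h,\qquad\text{so that}\qquad \frac{pf_e'}{f_e}=hz-\frac{ik}2 .$$

This function is ingoing, and analytic at $z=1$. Substitution shows that it solves (3.4) when

$$q=q_e:=4h(h+1)+2i(\Delta-1)k,\qquad g=g_e:=4h(ht+ik).$$

Now vary the parameters independently. Let $q$ and $h$ lie in small fixed discs. Let $k$ vary by a small fraction of its size, and let $|g|\le c\,(t+|k|)$ with $c$ small.

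The $w_\pm$ are the roots of $4tw^2-4kw+g=0$. If $|k|\le t/10$, both have modulus below $\frac12$. Otherwise they are $O(c)$ and $k/t+O(c)$. So (3.9) holds, and $\tau\asymp t+|k|\gtrsim M^{3/2}$.

By (3.17), the QNM condition in this region has the form $q=\mathcal G(g,h,k)$. The function $\mathcal G$ is holomorphic, with

$$\mathcal G=4h(h+1)+O(\tau^{1-\eta}),\qquad \mathcal G(g_e,h,k)=q_e .$$

By Cauchy's estimates, $\partial_g\mathcal G$, $\tau\partial_g^2\mathcal G$, $\partial_h\partial_g\mathcal G$ and $k\partial_k\partial_g\mathcal G$ are all $O(\tau^{-\eta})$.

At the QNM, Theorem 1 gives $h=O(M)$, $g_e=O(M^{5/2})$ and $g=4\Delta^2M^2+O(M^3)$. Also $k=k_0(1+O(M))$, where $k_0=t\Delta/2\pi T$ is the real value of $k$ at $\omega=\Delta$. Hence

$$q=q_e+4\Delta^2M^2\,\partial_g\mathcal G(0,0,k_0)+O(M^{5/2-\eta}).\tag{3.24}$$

To find the derivative, differentiate (3.4) in $g$ along $q=\mathcal G$, multiply by $f_e$ and integrate. The horizon term $pf_e^2(\partial_gf/f_e)'$ vanishes, because $|f_e|=1$ and $\partial_gf/f_e$ is analytic at $z=0$. This gives

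$$\partial_g\mathcal G(0,0,k_0)=\int_0^1(1-z)^{\Delta-1}f_e^2\,\frac{dz}{z+t}\Big/\int_0^1(1-z)^{\Delta-2}f_e^2\,dz .$$

We have $|f_e^2-1|\le\min(2,k_0/z)$, so the denominator is $1/(\Delta-1)+O(M^{1-\eta})$. The numerator splits into two parts:

$$\int_0^1\big[(1-z)^{\Delta-1}-1\big]\frac{f_e^2\,dz}{z+t}=-\psi(\Delta)-\gamma_E+O(M^{1-\eta}),$$

$$\int_0^1\frac{f_e^2\,dz}{z+t}=\int_0^{1/(1+t)}\frac{s^{-ik_0/t}\,ds}{1-s}=-\log t-\psi\Big(1-\frac{ik_0}t\Big)-\gamma_E+O(M).$$

Since $k=2\Delta Mr_++O(M^{5/2})$, equation (3.24) becomes

$$\begin{gathered}q-4h(h+1)=4\Delta(\Delta-1)M\,(ir_+-\Delta M\mathcal L)+O(M^{5/2-\eta}),\\ \mathcal L=\log(r_+^2-r_-^2)+\psi\Big(1-\frac{i\Delta}{2\pi T}\Big)+\psi(\Delta)+2\gamma_E .\end{gathered}\tag{3.25}$$

We now expand the left side. At $\omega=\Delta$, identity (3.3) with $s=\Delta$ shows that $C=-\Delta^2+\Delta(\Delta-2)a^2$ exactly. By (3.7), $\partial C/\partial\omega^2=-1+a^2/2+O(M^2)$. Then (3.5) gives

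$$q-4h(h+1)=2(\Delta-1)(\theta_0-\Delta)+\frac{2\Delta(\Delta-1)\delta-(\omega^2-\Delta^2)(1-a^2/2)}{1+\delta+r_-^2}+O(M^3).$$

From $d_+d_-=P'(-\varrho^2)$ and (2.4) we also get

$$\frac\omega{\theta_0}=\varrho\Big[1+\frac\delta{\Xi_1+\delta}+\frac\delta{\Xi_2+\delta}-\frac\delta{1+\delta}\Big]=1+3M+5Ma^2-\tfrac{17}2M^2+O(M^3).$$

Write $\omega=\Delta-\Delta(\Delta-1)M+\omega_2$, where $\omega_2=O(M^{3/2})$ by Theorem 1. The terms of order $M$ cancel, and the left side of (3.25) equals

$$-2\omega_2+\Delta(\Delta-1)M\big[(13+3\Delta-\Delta^2)M-(\Delta+6)a^2-2(\Delta+2)r_-^2\big]+O(M^{5/2}).$$

Solving for $\omega_2$ proves the following.

**Theorem 2.** *For $\Delta>1$ and bounded $a_i/r_+$, uniformly in $T\ge0$, the fundamental frequency is*

$$\omega=\Delta-\Delta(\Delta-1)M\Big[1+2ir_+-2\Delta M\mathcal L+\frac{\Delta^2-3\Delta-13}2M+\frac{\Delta+6}2a^2+(\Delta+2)r_-^2\Big]+O(r_+^{5-\eta}),\tag{3.26}$$

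*with $\mathcal L$ as in (3.25). At $T=0$ one has $\mathcal L=\log(2\Delta Mr_+)-\frac{i\pi}2+\psi(\Delta)+2\gamma_E$ to this accuracy.*

There are two checks. First, $\operatorname{Im}\psi(1-iw)=\frac1{2w}-\frac\pi2\coth\pi w$. With this, the imaginary part of (3.26) agrees with (3.23), which came from the flux.

Second, for $T\ll1$ the first hyperbolic cotangent in (3.23) is exponentially close to $1$. The leading width is then $\Delta(\Delta-1)M(r_++r_-)$. Inserting $M\simeq(1+\alpha_+^2-\epsilon)r_+^2$ and $r_-\simeq(1-\epsilon)r_+$ reproduces (1.1), including the coefficient $3+\alpha_+^2$.

For $T\gg1$ the leading width is instead $2\Delta(\Delta-1)Mr_+$, and that coefficient becomes $2$. The digamma function describes the crossover, which occurs when $2\pi T\sim\Delta$.

### 3.3 Higher quasi-normal modes

By (3.22), each mode of Theorem 1 grows exactly when $\operatorname{Re}\omega<m_1\Omega_1+m_2\Omega_2$. The rate is an elementary function, because

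$$\sinh\pi(w_++w_-)\prod_\pm\big|\Gamma(1+\tfrac\ell2+iw_\pm)\big|^2=\pi^2\prod_\pm\prod_{j=-\ell/2}^{\ell/2}(w_\pm+ij)\times\begin{cases}\coth\pi w_++\coth\pi w_-,&\ell\text{ even},\\ \tanh\pi w_++\tanh\pi w_-,&\ell\text{ odd}.\end{cases}\tag{3.27}$$

Odd and even multipoles are therefore both unstable in the superradiant window. This agrees with the numerical results of [1] and with [7], and differs from the conclusion of [6].

Letting $t\to0$ with $tw_+\to k$, and writing $s=\operatorname{sgn}k$, we find at zero temperature

$$\operatorname{Im}\omega=-\frac{(n+1)_{\ell+1}(n+\Delta-1)_{\ell+1}}{[\ell!\,(\ell+1)!]^2}\,s\,|k|^{\ell+1}e^{\pi sw_-}\big|\Gamma(1+\tfrac\ell2+iw_-)\big|^2\big(1+O(M^{1-\eta})\big).\tag{3.28}$$

Here $k=r_+N_+/d_-$ and $w_-=N_-/4r_+$. By (2.4) and (3.8), a given mode of a sufficiently light extremal black hole grows if and only if $m_1+m_2>0$.

At fixed $a_1/a_2$, the growth rate is of order $r_+^{2\ell+2}$. For example, $a_1=a_2$, $n=0$ and $\ell=m_1=1$ give $\operatorname{Im}\omega\simeq\frac\pi2\Delta(\Delta-1)r_+^4$. Modes with $m_1+m_2=0$ decay, at the much smaller rate $r_+^{3\ell+3}$.

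Some of these decaying modes are destabilized by heating. Take $m_1=-m_2=m>0$ and $a_1-a_2\asymp r_+\asymp M^{1/2}$. Equations (2.2) and (2.3) give

$$\Omega_1-\Omega_2=2\pi T\,\frac{a_1-a_2}{r_++r_-}\big(1+O(M)\big)+O(M^{1/2}).$$

The mode thus decays below, and grows above, the temperature $T_c\simeq Er_+/[\pi m(a_1-a_2)]$.

## 4 Stability at arbitrary mass

We now set $m_1=m_2=0$ and allow any $M$. Let $C_*$ be the lowest eigenvalue of $\mathsf H+\mu^2y$, and let $q_*$ be the corresponding value of $q$ at $\omega=0$. By (2.2) and (3.5),

$$d_-(q_*+1)=C_*+1+a^2+(\mu^2+3)r_+^2+2(\Delta-1)(r_+^2-r_-^2).\tag{4.1}$$

At $T=0$ the static solutions behave as $z^{(-1\pm\sqrt{1+q_*})/2}$. So $q_*\ge-1$ is the Breitenlohner–Freedman bound of the near-horizon AdS₂.

By (3.2), the bracket in (3.4) can now be written as $q_*+\Delta^2z+(C-C_*+\omega^2V)/d_-$, where

$$V=\frac{\Xi_1\Xi_2}{1+x}-\frac{2M(x+a_1^2)(x+a_2^2)}{(1+x)P}<\frac{\Xi_1\Xi_2}{1+r_+^2}.\tag{4.2}$$

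As in [18, 21], we use a Hardy inequality. Put $d\nu=(1-z)^{\Delta-2}dz$. One integration by parts gives

$$\begin{aligned}\mathcal Q[f]&:=\int_0^1\Big[4p(1-z)|f'|^2+(q_*+\Delta^2z)|f|^2\Big]d\nu\\&=\int_0^1\Big[(1-z)|2zf'+f|^2+4tz(1-z)|f'|^2+\big(q_*+1+(\Delta-1)^2z\big)|f|^2\Big]d\nu .\end{aligned}\tag{4.3}$$

*Stability when $q_*\ge-1$.* In this case $\mathcal Q$ is positive definite. Consider a mode with $\operatorname{Im}\omega>0$, so that $f$ decays at the horizon.

Pairing (3.1) with $\bar S$ gives $C=C_*+\mathcal A-\omega^2\mathcal B$, with real numbers $\mathcal A\ge0$ and $\mathcal B\ge\Xi_1\Xi_2$. Pairing (3.4) with $\bar f$ then gives

$$d_-\mathcal Q[f]+\mathcal A\int|f|^2d\nu=\omega^2\int(\mathcal B-V)|f|^2d\nu .$$

By (4.2) this forces $\omega^2>0$, a contradiction. For $T>0$ the same identity excludes $\omega=0$. A real $\omega\ne0$ is also excluded, since the conserved flux would vanish at $z=1$ but not at the horizon.

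*Instability when $T=0$ and $q_*<-1$.* Take $f=z^{-1/2}\chi(\log z/\Lambda)$, where $\chi\neq0$ is smooth and supported in $(-2,-1)$. By (4.3), $\mathcal Q[f]=(q_*+1)\Lambda\|\chi\|^2+o(\Lambda)$, which is negative for large $\Lambda$.

Put $\omega=i\gamma$ with $\gamma>0$, and let $C(\gamma)$ be the lowest eigenvalue of (3.1). It is continuous, tends to $C_*$ as $\gamma\to0$, and satisfies $C(\gamma)\ge C_*+\gamma^2\Xi_1\Xi_2$. Consider in $L^2(d\nu)$ the form

$$\mathcal Q_\gamma[f]=\mathcal Q[f]+\frac1{d_-}\int\big(C(\gamma)-C_*-\gamma^2V\big)|f|^2d\nu ,$$

defined on all functions for which it is finite. This domain does not depend on $\gamma$. The spectrum is discrete, because $-V\to+\infty$ at the horizon and $z=1$ is an endpoint of Jacobi type.

The lowest eigenvalue is continuous in $\gamma$. It is negative for small $\gamma$, by the test function above. It is positive for large $\gamma$, by (4.2). So it vanishes at some $\gamma>0$, and the ground state then solves (3.4).

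Finiteness of $\mathcal Q_\gamma$ selects the solution that decays at the horizon. It also selects the analytic solution at $z=1$ when $\Delta\ge2$. When $\Delta<2$, the natural boundary condition $(1-z)^{\Delta-1}f'\to0$ does so. We have thus found a growing mode.

Negativity of $\mathcal Q$ on a fixed test function is an open condition. The same argument therefore applies to nearby black holes with $T>0$.

*The sign of $q_*+1$.* Identity (3.3) with $s=1$ reads

$$(\mathsf H+\mu^2y+1+a^2)\,\Delta_\theta^{-1/2}=\Big[(\mu^2+3)y+\frac{\Xi_1\Xi_2}{\Delta_\theta}\Big]\Delta_\theta^{-1/2},\qquad \mu^2+3=(\Delta-1)(\Delta-3).$$

If $\Delta\ge3$, the right side is positive. Pairing with the positive ground state gives $C_*+1+a^2>0$. By (4.1), $q_*>-1$ for every black hole.

If $\Delta<3$, use $\Delta_\theta^{-1/2}$ as a trial function. The measure $\sin2\theta\,d\theta$ is uniform in $\Delta_\theta$ between $\Xi_1$ and $\Xi_2$. The expectation values of $\Delta_\theta$ and of $\Xi_1\Xi_2/\Delta_\theta$ both equal

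$$\bar\Xi=\frac{\Xi_1-\Xi_2}{\log(\Xi_1/\Xi_2)},$$

read as $\Xi_1$ when $a_1=a_2$. Hence $C_*+1+a^2\le(\mu^2+3)(1-\bar\Xi)+\bar\Xi$. By (4.1), an extremal black hole has $q_*<-1$ whenever

$$(\Delta-1)(3-\Delta)(1+r_+^2-\bar\Xi)>\bar\Xi .\tag{4.4}$$

By (2.2), an extremal black hole exists for every $(a_1,a_2)\in(0,1)^2$, with $2r_+^6+(1+a^2)r_+^4=a_1^2a_2^2$. Moreover $\bar\Xi\to0$ as $\max a_i\to1$. This completes the proof of our last result.

**Theorem 3.** *Let $\Delta>1$ and $m_1=m_2=0$.*

1. *If $\Delta\ge3$, no Kerr-AdS₅ black hole has a growing mode. If also $T>0$, every QNM has $\operatorname{Im}\omega<0$.*
2. *An extremal black hole, with any $a_1$ and $a_2$, has a growing mode if and only if $q_*<-1$.*
3. *If $1<\Delta<3$, every extremal black hole obeying (4.4) has a growing mode, and so do all sufficiently close non-extremal ones. Condition (4.4) holds whenever $\max a_i$ is close enough to $1$.*

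Taking $a_1$ near $1$ and $a_2\to0$ gives unstable black holes with $r_+\to0$. Their mass parameter is close to $\frac12$. For $\Delta<3$, a small horizon radius alone therefore does not guarantee stability of the $\ell=0$ sector.

## 5 Discussion

Theorem 1 replaces the separate cold and hot expansions by one formula that covers all quantum numbers. In the dual theory, (3.21) is the binding energy of the operator to the rotating state, including the spin-orbit coupling. Equation (3.22) is the rate at which that bound state is absorbed or amplified.

The proof uses two facts. The ingoing solution is entire in the accessory parameter, so the resonant value of the monodromy can be surrounded by a contour. All the singular dependence on the temperature then sits in the explicit Gamma functions of (3.13).

The results have limits. Our constants are not uniform in $n$ and $\ell$, and we have not estimated $M_0$. Theorem 1 does not describe the near-horizon modes close to the imaginary axis. Theorem 3 concerns only axisymmetric modes, and a black hole that is stable in that sector may still be superradiantly unstable in others.

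## Appendix A: Proof of the Lemma

The function $u=(1-z)^{(\Delta-1)/2}f$ turns (3.4) into $4(pu')'=[W-(k^2+gz)/p]\,u$, where

$$W=\frac{q-2(\Delta-1)t-(\theta_0^2-1)z}{1-z}+\frac{(\mu^2+3)(1+t)z}{(1-z)^2}.$$

Set $D=p\,\partial_z$, $Q=\frac14[(\sigma^2-1)p-k^2-gz]$ and $U=\frac14(W+1-\sigma^2)$. Then (3.11) is $D^2v=Qv$, and the equation for $u$ is $D^2u=(Q+pU)u$.

We use the ansatz $u=Av+B\,Dv$, which is standard in uniform asymptotics [23]. It gives $D^2u-(Q+pU)u=p\,(\mathcal E_1Dv+\mathcal E_2v)$, with

$$\mathcal E_1=2A'+(pB')'-UB,\qquad \mathcal E_2=(pA')'+2QB'+Q'B-UA .$$

We must solve $\mathcal E_1=\mathcal E_2=0$.

Let $X_s$ be the space of power series with norm $\sum_j(1+j)^s|c_j|(3/4)^j$. Write $A=1+\sum_{j\ge1}A_jz^j$ and $B=\sum_{j\ge1}B_jz^{j-1}$, with $A,B\in X_2$. The space $X_0$ is a Banach algebra containing $U$. So $(\mathcal E_1,\mathcal E_2)$ is a polynomial map of $(A,B,q,\sigma,\theta_0,e)$ into $X_0^2$.

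At $e=0$, the constant term of $\mathcal E_2$ is $-U(0)=-\frac14(q+1-\sigma^2)$. This fixes $q=\sigma^2-1$ and $U(0)=0$.

For $j\ge1$, take the coefficient of $z^{j-1}$ in $\mathcal E_1$ and that of $z^j$ in $\mathcal E_2$. They equal

$$\begin{pmatrix}2j&j(j-1)\\ j(j+1)&\frac12j(\sigma^2-1)\end{pmatrix}\begin{pmatrix}A_j\\B_j\end{pmatrix}$$

plus terms of lower index, which come from multiplication by $U$. The determinant is $j^2(\sigma^2-j^2)$. It does not vanish near $\mathcal C$, and the inverse matrix is $O(j^{-2})$.

The block-diagonal part is therefore an isomorphism from the $X_2$ norm to the $X_0$ norm. Multiplication by $U$ is compact from $X_2$ to $X_0$, so the full linear operator is Fredholm of index zero. It is injective because it is block triangular with invertible diagonal blocks. Hence it is invertible, and this gives the solution at $e=0$.

The derivative of $(\mathcal E_1,\mathcal E_2)$ with respect to $(q,A,B)$ at this solution is again block triangular. Its diagonal entries are $-\frac14$ and the operator just inverted. The holomorphic implicit function theorem gives a unique nearby solution for small $e$. By uniqueness and compactness, the local solutions patch together around $\mathcal C$ and over bounded sets of $\theta_0$. ∎

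## Appendix B: Integrals of the normal modes

We have $f_0=z^{\ell/2}P_n^{(L,\Delta-2)}(1-2z)\big/\binom{n+L}n$. The values of $I_1$ and $I_0$ in (3.18) are standard Jacobi integrals [24, §7.391].

The function $f_0$ solves

$$4\big(z^2(1-z)^{\Delta-1}f_0'\big)'=(1-z)^{\Delta-2}\big[\lambda+(\Delta^2-E^2)z\big]f_0 .$$

Let $Z=\int_0^1z^2(1-z)^{\Delta-1}f_0'^2dz$. Multiply the equation in turn by $f_0$, by $(1-z)f_0'$ and, for $\ell\ge1$, by $f_0/z$. Integrating by parts, with all boundary terms vanishing, gives

$$\begin{aligned}-4Z&=\lambda I_0+(\Delta^2-E^2)I_1,\\ 8X-4\Delta Z&=\big[(\Delta-1)\lambda+E^2-\Delta^2\big]I_0+\Delta(\Delta^2-E^2)I_1,\\ -4X+2(\Delta-1)I_0&=\lambda(Y+I_0)+(\Delta^2-E^2)I_0 .\end{aligned}$$

The first two equations give $X$, and the third gives $Y$.
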